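\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{thmtools,thm-restate}
\usepackage[unicode,hypertexnames=false]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lemma}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\bilip}{bilip}
\DeclareMathOperator{\inter}{Int}

\title{A Short Proof of Planar Bilipschitz Extension from Separated~Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dymond and Kaluža proved that an $L$-bilipschitz mapping from $\Z^2$, or from any separated net of the plane, into $\R^2$ has a bilipschitz extension to $\R^2$ whose constant is polynomial in $L$. We give a short and elementary proof. It treats all separated nets at once, relies on no earlier bilipschitz extension theorem, and lowers the bound for $\Z^2$ from $10^{20000}L^{6000}$ to $10^{76}L^{97}$.
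\end{abstract}

\section{Introduction.}

By Kirszbraun's theorem~\cite{Kirszbraun}, Lipschitz mappings between euclidean spaces can be extended from arbitrary subsets. For bilipschitz mappings the answer depends on the subset, and it is far from obvious even for the integer lattice. In 2003 Alestalo, Trotsenko and Väisälä~\cite[4.4]{ATV} asked whether a bilipschitz mapping into $\R^d$, given on $\Z^d$ or on another separated net of $\R^d$, always has a bilipschitz extension with a controlled constant. Navas~\cite[Problem~2.6.1]{Adiceam} raised the case of $\Z^2$ again in 2015.

Dymond and Kaluža~\cite{DK} settled the planar problem. They extend an $L$-bilipschitz mapping $f\colon\Z^2\to\R^2$ with constant $10^{20000}L^{6000}$, and they deduce a polynomial bound for all separated nets. Their proof constructs bilipschitz images of a family of horizontal lines, reroutes these curves until each point of $f(\Z^2)$ lies on the correct side of each of them, and fills in the strips between them. This uses Kovalev's theorems on extension from a line and from a circle~\cite{KovalevLine,KovalevCircle}, which belong to the theory developed by Tukia~\cite{Tukia} and by Daneri and Pratelli~\cite{DPext}. A second article~\cite{DK2} corrects the values inside the strips and reduces general nets to the lattice.

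The purpose of this note is to give a proof that needs none of these results. Beyond elementary geometry, it uses the Jordan curve theorem for polygons, the existence of a diagonal in a polygon, and invariance of domain.

\subsection*{Main Results and Strategy.}

We prove the theorem of Dymond and Kaluža in the following form. The terminology is recalled in Section~\ref{s:prel}.

\begin{thm}\label{thm:main}
Let $L\geq1$ and $r,R>0$, let $X\subseteq\R^2$ be an $r$-separated $R$-net and let $f\colon X\to\R^2$ be $L$-bilipschitz. Then $f$ extends to a bilipschitz bijection $F\colon\R^2\to\R^2$ with
\[
\bilip(F)\leq 10^{76}L^{97}(R/r)^4.
\]
In particular, every $L$-bilipschitz mapping $\Z^2\to\R^2$ has a $10^{76}L^{97}$-bilipschitz extension to $\R^2$.
\end{thm}

As in~\cite{DK}, we first construct an approximate extension and then correct it. Here the approximation only has to stay within a bounded distance of $f$. It is provided in Section~\ref{s:approx}:

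\begin{restatable*}{thm}{restateapprox}\label{thm:approx}
Let $M\geq4$ be an integer and $T:=12M^2$. Let $g\colon\R^2\to\R^2$ be a mapping, not necessarily continuous, such that
\begin{equation*}
\frac{\norm{x-y}}{M}-1\leq\norm{g(x)-g(y)}\leq\frac{\norm{x-y}+2}{4}\qquad\text{for all }x,y\in\R^2.\tag{$*$}
\end{equation*}
Then there is a $(2T)^4$-bilipschitz bijection $G\colon\R^2\to\R^2$ with $\norm{G(x)-g(x)}\leq3T$ for all $x\in\R^2$.
\end{restatable*}

To obtain $G$, we redraw the image of a coarse square grid without crossings, using only segments with integer endpoints, and triangulate its faces. A triangle with integer vertices has area at least $1/2$, so it cannot be very thin unless it is very long. Polynomial bounds therefore come automatically, and we never have to estimate the bilipschitz constant of a curve.

The correction is the subject of Section~\ref{s:correct}:

\begin{restatable*}{thm}{restatecorrect}\label{thm:correct}
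Let $0<\delta\leq D$ and let $(p_i)_{i\in I}$ and $(q_i)_{i\in I}$ be $\delta$-separated families in $\R^2$ with $\norm{p_i-q_i}\leq D$ for all $i$. Then there is a $(100D/\delta)^4$-bilipschitz bijection $H\colon\R^2\to\R^2$ with $H(p_i)=q_i$ for all $i$.
\end{restatable*}

The mapping $H$ is a composition of four explicit mappings, each of which changes only one coordinate. Since $H$ is not required to keep any curves fixed, it does not matter in which faces of the redrawn grid the prescribed values lie. This removes the separation problem that occupies much of~\cite{DK}.

Several of the ideas have earlier sources. Defining a mapping first on a grid, with separate treatment near the crossings, and then on the squares is a standard method in planar approximation; see Daneri and Pratelli~\cite{DPapprox}. Mapping one polygon onto another by way of a convex polygon is the idea of Aronov, Seidel and Souvaine~\cite{ASS}. A version of Theorem~\ref{thm:approx} without bounds, for quasi-isometries of $\R^d$, appears in Petrunin's collection~\cite{Petrunin}, where it rests on a deep gluing theorem for embeddings. Moving points in a few simultaneous rounds, with nearby points travelling at different levels, is taken from~\cite{DK2}. We replace the swaps and the graph colouring used there by McShane's formula~\cite{McShane} and an explicit choice of levels.

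We now deduce the main result from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After rescaling we may assume that $R=1$, and then $r\leq2$ (see Section~\ref{s:prel}). For each $x\in\R^2$ choose a nearest point $\nu(x)\in X$, and put $g(x):=f(\nu(x))/(4L)$. As $\norm{\nu(x)-x}\leq1$, we have
\[
\frac{\norm{x-y}-2}{4L^2}\leq\norm{g(x)-g(y)}\leq\frac{\norm{x-y}+2}{4}.
\]
So Theorem~\ref{thm:approx} applies with $M:=\ceil{4L^2}\leq5L^2$ and $T=12M^2\leq300L^4$. It gives a $K$-bilipschitz bijection $G$ within distance $3T$ of $g$, where $K:=(2T)^4\geq4L^2$.

On $X$ we have $g=f/(4L)$. Hence the families $(G(x))_{x\in X}$ and $(g(x))_{x\in X}$ are both $r/K$-separated. Theorem~\ref{thm:correct}, with $\delta:=r/K$ and $D:=3T$, gives $H$ such that $H(G(x))=g(x)$ for all $x\in X$. Thus $F:=4L\cdot(H\circ G)$ extends $f$, and
\[
\bilip(F)\leq4LK\left(\frac{300TK}{r}\right)^4=\frac{2^{22}\,300^4\,LT^{24}}{r^4}\leq\frac{2^{22}\,300^{28}L^{97}}{r^4}\leq\frac{10^{76}L^{97}}{r^4}.
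\]
For the last assertion take $r=R=1$.
\end{proof}

\section{Preliminaries.}\label{s:prel}

\subsection*{Basic notation and facts.}

The norm $\norm{\cdot}$ is euclidean, $[x,y]$ is the closed segment from $x$ to $y$, and $B(A,s)$ is the open $s$-neighbourhood of a point or set $A$. Elements of $\Z^2$ are called \emph{integer points}.

A family $(p_i)_{i\in I}$, always assumed non-empty, is \emph{$r$-separated} if $\norm{p_i-p_j}\geq r$ for $i\neq j$; the same word is used for sets. A set $X\subseteq\R^2$ is an \emph{$R$-net} if every point of the plane is at distance at most $R$ from $X$. For an $r$-separated $R$-net $X$ we have $r\leq2R$, because a point at distance $r/2$ from one element of $X$ is at distance at least $r/2$ from all of them.

We use invariance of domain~\cite[Theorem~2B.3]{Hatcher} in the following form: a continuous injection $\R^2\to\R^2$ is an open mapping.

\subsection*{Bilipschitz mappings.}

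A mapping $f$ is \emph{$L$-bilipschitz} if $\norm{x-y}/L\leq\norm{f(x)-f(y)}\leq L\norm{x-y}$ for all $x,y$ in its domain, and $\bilip(f)$ is the least such $L$. This constant is submultiplicative under composition. It is unchanged by \emph{rescaling}, that is, by replacing $f$ with $x\mapsto f(sx)/s$ for some $s>0$.

\subsection*{Polygons.}

A \emph{polygon} is the compact region bounded by a simple closed polygonal curve, together with a finite, cyclically ordered list of boundary points called \emph{vertices}. The list contains all the corners, and it may also contain points where the angle is~$\pi$. A \emph{side} is the segment between two consecutive vertices. In a \emph{lattice polygon} all vertices are integer points. The diameter of a polygon is at most half its perimeter.

Every polygon with at least four vertices has a \emph{diagonal}: a segment joining two vertices and otherwise lying in the interior. If there are at least four corners, this is the usual statement~\cite[proof of Theorem~3.1]{BCKO}. Otherwise the region is a triangle with an extra vertex on its boundary, and we join that vertex to the opposite corner. A diagonal cuts the polygon into two polygons with fewer vertices, whose intersection is the diagonal.

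\section{Approximation by lattice polygons.}\label{s:approx}

This section is devoted to the first of the two tools.
\restateapprox

The following lemma will fill in the faces of the grid.

\begin{lemma}\label{lemma:polygon}
Let $T>0$ and let $P,P'$ be lattice polygons of perimeter at most $4T$, with vertices $v_1,\dots,v_m$ and $v'_1,\dots,v'_m$ respectively. Then there is a homeomorphism $\phi\colon P\to P'$ which sends each $v_k$ to $v'_k$ and is affine on each side. Moreover, $P$ is a finite union of compact convex sets on each of which $\phi$ is affine and $(2T)^4$-bilipschitz.
\end{lemma}

\begin{proof}
Let $C$ be a regular polygon with vertices $c_1,\dots,c_m$ on a circle of radius $T$. If $m\geq4$, cut $P$ along a diagonal $[v_j,v_k]$ and cut $C$ along $[c_j,c_k]$. Repeat this in both pairs of corresponding pieces until only triangles remain. The cuts in $C$ are always possible, since its pieces are convex and have no three collinear vertices. By induction on the number of cuts, the affine mappings between corresponding triangles combine to a homeomorphism $\psi\colon P\to C$ which sends each $v_k$ to $c_k$ and is affine on each side.

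All these triangles have diameter at most $2T$, and all their altitudes are at least $1/(2T)$. In $P$, the bound on the altitudes holds because a triangle with integer vertices has area at least $1/2$. For $C$, note that $m\leq4T$, as each side of $P$ has length at least $1$. So the distance between two vertices of $C$ is at least $2T\sin(\pi/m)\geq4T/m\geq1$. In a triangle of circumradius $T$, the altitude from the vertex where sides of lengths $a$ and $b$ meet is $ab/(2T)$, which gives the bound.

In every direction, a triangle contains a segment from some vertex to the opposite side. For our triangles this segment has length at least $1/(2T)$, while its image in the corresponding triangle has length at most $2T$. Hence $\psi$ is $(2T)^2$-bilipschitz on each triangle.

Construct $\psi'\colon P'\to C$ in the same way and put $\phi:=(\psi')^{-1}\circ\psi$. The required convex sets are $\psi^{-1}(\Delta\cap\Delta')$, where $\Delta$ and $\Delta'$ run through the two triangulations of $C$.
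\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Call the points of $T\Z^2$ \emph{nodes}, the squares $v+[0,T]^2$ with $v\in T\Z^2$ \emph{cells}, and the closed segments of length $T$ between nodes \emph{edges}. Let $\Sigma$ be the union of the edges. Define $h\colon\R^2\to\Z^2$ by applying $t\mapsto\floor{t+1/2}$ to both coordinates of $g$, so that $\norm{h(x)-g(x)}<1$ for all $x$.

\medskip\noindent\emph{Step 1: A path for each edge.}
Let $e=[v,w]$ be an edge and let $v=x_0,x_1,\dots,x_{T/2}=w$ be spaced along it at distance $2$. By~$(*)$ we have $\norm{g(x_k)-g(x_{k+1})}\leq1$, so $h(x_k)$ and $h(x_{k+1})$ differ by at most $1$ in each coordinate. Join them by at most two horizontal or vertical unit steps. Erasing the loops of the resulting walk in $\Z^2$ leaves a simple path $W_e$ from $h(v)$ to $h(w)$ with at most $T$ unit steps. We regard $W_e$ as a curve in the plane. For each node $v$ we also take the square $S_v:=h(v)+[-3M,3M]^2$. Then
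\begin{equation}\label{eq:near}
W_e\subseteq B(g(e),2)\qquad\text{and}\qquad S_v\subseteq B(g(v),5M).
\end{equation}

\begin{claim*}\leavevmode
\begin{enumerate}[(a)]
\item The squares $S_u$ are pairwise disjoint, and $S_u\cap W_e=\emptyset$ unless the node $u$ is an endpoint of $e$.
\item If $e\neq e'$, then any point of $W_e\cap W_{e'}$ lies in the interior of one of the squares.
\end{enumerate}
\end{claim*}

\begin{proof}
(a) If $x$ is a node other than $u$, or a point of an edge not containing $u$, then $\norm{x-u}\geq T$. So $\norm{g(x)-g(u)}\geq12M-1>10M$ by~$(*)$, and \eqref{eq:near} gives the assertion.

(b) Let $z\in W_e\cap W_{e'}$. By \eqref{eq:near} there are $x\in e$ and $x'\in e'$ with $g(x),g(x')\in B(z,2)$. Then $\norm{x-x'}<5M<T$ by~$(*)$, so $e$ and $e'$ have a common endpoint $v$. They meet there at an angle of $\pi/2$ or $\pi$, whence $\norm{x-v}\leq\norm{x-x'}<5M$. Therefore
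\begin{align*}
\norm{z-h(v)}&\leq\norm{z-g(x)}+\norm{g(x)-g(v)}+\norm{g(v)-h(v)}\\
&<2+\frac{5M+2}{4}+1<3M.\qedhere
\end{align*}
\end{proof}

\noindent\emph{Step 2: Removing the crossings.}
For $e=[v,w]$, let $a$ be the last point of $W_e$ in $S_v$, and let $b$ be the first point after $a$ in $S_w$. Since the squares have integer corners, $a$ and $b$ are integer points of $\partial S_v$ and $\partial S_w$ respectively. Let $\sigma_e$ be the part of $W_e$ from $a$ to $b$, endpoints included, and set
\[
\gamma_e:=[h(v),a]\cup\sigma_e\cup[b,h(w)].
\]
By (a) and the choice of $a$ and $b$, the path $\sigma_e$ meets the union of all the squares only in $a$ and $b$. In particular it avoids their interiors, so by (b) the paths $\sigma_e$ are pairwise disjoint. The four segments drawn in any one square thus join its centre to four distinct boundary points, and they meet only at the centre. It follows that the $\gamma_e$ are simple arcs, and that two of them meet only at $h(v)$ for a common endpoint $v$ of their edges.

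The arc $\gamma_e$ arises from $W_e$ by two shortcuts, so its length is at most $T$. It consists of non-degenerate segments with integer endpoints, and hence of at most $T$ of them. We can therefore cut $e$ at integer points into the same number of segments. Map these affinely, in order, onto the segments of $\gamma_e$. Doing so for every edge defines a continuous injection $G\colon\Sigma\to\R^2$ with $G(v)=h(v)$ at every node.

\medskip\noindent\emph{Step 3: Filling in the cells.}
A cell $Q$, with its corners and the cut points as vertices, is a lattice polygon of perimeter $4T$. The simple closed curve $G(\partial Q)$ bounds a lattice polygon $P_Q$ of perimeter at most $4T$, whose vertices we take to be the images of those of $Q$. Lemma~\ref{lemma:polygon} extends $G|_{\partial Q}$ to a homeomorphism $Q\to P_Q$. Together these extensions form a continuous mapping $G\colon\R^2\to\R^2$. If $x\in Q$ and $v$ is a corner of $Q$, then
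\begin{align*}
\norm{G(x)-g(x)}&\leq\norm{G(x)-G(v)}+\norm{h(v)-g(v)}+\norm{g(v)-g(x)}\\
&\leq2T+1+\frac{\sqrt2\,T+2}{4}\leq3T.
\end{align*}
In particular, by~$(*)$, $\norm{G(x)}\to\infty$ as $\norm{x}\to\infty$.

We check that $G$ is injective. For a cell $Q$, the set $\Sigma\setminus\partial Q$ is connected and unbounded, and hence so is its image. This image misses $\partial P_Q=G(\partial Q)$, so it lies outside $P_Q$. Thus the connected open set $\inter P_Q=G(\inter Q)$ is disjoint from $G(\Sigma)$ and has its boundary in $G(\Sigma)$. It is therefore a component of $\R^2\setminus G(\Sigma)$. Different cells give different components, because the boundaries $G(\partial Q)$ differ. As $G$ is injective on $\Sigma$ and on each cell, it is injective on $\R^2$.

By invariance of domain $G$ is open. Its image is also closed, since $\norm{G(x)}\to\infty$ as $\norm{x}\to\infty$. So $G$ is a homeomorphism onto $\R^2$.

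Finally, by Lemma~\ref{lemma:polygon}, the plane has a locally finite cover by compact convex sets on each of which $G$ is affine and $(2T)^4$-bilipschitz. Any segment splits into finitely many subsegments, each lying in one of these sets, so $G$ is $(2T)^4$-Lipschitz. The images of the sets form a cover of the same kind for $G^{-1}$, which is therefore $(2T)^4$-Lipschitz too.
\end{proof}

\section{Correction by four shears.}\label{s:correct}

It remains to supply the second tool.
\restatecorrect

We begin with points that only have to move vertically. This is easy provided that points in nearly the same column are far apart.

\begin{lemma}\label{lemma:shear}
Let $0<\varepsilon\leq\ell$ and let $(x_i,y_i)_{i\in I}$ be a family in $\R^2$ such that
\[
\abs{x_i-x_j}\geq\varepsilon\quad\text{or}\quad\abs{y_i-y_j}\geq4\ell\qquad\text{whenever }i\neq j.
\]
Then for any numbers $t_i\in[-\ell,\ell]$ there is a $(6\ell/\varepsilon)$-bilipschitz bijection $\Phi\colon\R^2\to\R^2$ with $\Phi(x_i,y_i)=(x_i,y_i+t_i)$ for all $i$. The same holds with the two coordinates interchanged.
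\end{lemma}

\begin{proof}
Put $\lambda:=2\ell/\varepsilon\geq2$ and
\[
u(x,y):=\inf_{j\in I}\Bigl(t_j+\lambda\abs{x-x_j}+\tfrac12\abs{y-y_j}\Bigr),\qquad\Phi(x,y):=(x,y+u(x,y)).
\]
At $(x_i,y_i)$, every term with $j\neq i$ is at least $-\ell+2\ell\geq t_i$. So $u(x_i,y_i)=t_i$. The function $u$ is finite and, like each term of the infimum, satisfies
\[
\abs{u(x,y)-u(x',y')}\leq\lambda\abs{x-x'}+\tfrac12\abs{y-y'}.
\]
Thus $y\mapsto y+u(x,y)$ is continuous and increases at rate at least $1/2$, so $\Phi$ maps each vertical line bijectively onto itself.

If two points differ by $(\alpha,\beta)$, their images differ by $(\alpha,\beta')$ with $\abs{\beta'-\beta}\leq\lambda\abs{\alpha}+\abs{\beta}/2$. Hence
\[
\abs{\beta'}\leq2\lambda\abs{\alpha}+2\abs{\beta}\qquad\text{and}\qquad\abs{\beta}\leq2\lambda\abs{\alpha}+2\abs{\beta'}.
\]
The Cauchy--Schwarz inequality now gives $\bilip(\Phi)\leq\sqrt{4\lambda^2+5}\leq3\lambda$.
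\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
After rescaling we may assume that $\delta=5\leq D$. The required bound is then $(20D)^4$. Write $p_i=(x_i,y_i)$ and $q_i=(x'_i,y'_i)$, let $N:=\ceil{4D}+5$, and put
\[
a_i:=\floor{x_i}+\frac{\floor{y_i}\bmod N}{N},\qquad b_i:=\floor{y'_i}+\frac{\floor{x'_i}\bmod N}{N},
\]
with residues taken in $\{0,\dots,N-1\}$. Note that $\abs{a_i-x_i}<1$ and $\abs{b_i-y'_i}<1$. We use Lemma~\ref{lemma:shear} to perform each of the following four moves for all $i$ at once:
\[
p_i=(x_i,y_i)\longrightarrow(a_i,y_i)\longrightarrow(a_i,b_i)\longleftarrow(x'_i,b_i)\longleftarrow(x'_i,y'_i)=q_i.
\]

The first move is horizontal and has length less than $1$. For $i\neq j$ we have $\norm{p_i-p_j}\geq5$, so $\abs{y_i-y_j}\geq1$ or $\abs{x_i-x_j}\geq4$. The lemma, with the coordinates interchanged and $\varepsilon=\ell=1$, performs this move with constant $6$.

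The second move is vertical and has length $\abs{b_i-y_i}\leq D+1$. Suppose that $i\neq j$ and $\abs{a_i-a_j}<1/N$. Both numbers are multiples of $1/N$, so $a_i=a_j$. This means that
\[
\floor{x_i}=\floor{x_j}\qquad\text{and}\qquad\floor{y_i}\equiv\floor{y_j}\pmod N.
\]
Since $p_i$ and $p_j$ cannot lie in the same unit square, $\floor{y_i}\neq\floor{y_j}$. Therefore $\abs{y_i-y_j}\geq N-1\geq4(D+1)$. The lemma, with $\varepsilon=1/N$ and $\ell=D+1$, performs this move with constant $6(D+1)N$.

Composing the two mappings gives a bijection $H_1$ of the plane with $H_1(p_i)=(a_i,b_i)$ for all $i$ and, since $D\geq5$,
\[
\bilip(H_1)\leq36(D+1)(4D+6)\leq(20D)^2.
\]
Interchanging the two families and the two coordinates gives a bijection $H_2$ with $H_2(q_i)=(a_i,b_i)$ and the same bound. Then $H:=H_2^{-1}\circ H_1$ is as required.
\end{proof}

\end{document}
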